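\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}

\title{Polynomial bounds for the structure of pointsets\\ with many collinear triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solymosi proved that $\delta n^2$ collinear triples between three mutually avoiding $n$-element sets contain a tic-tac-toe configuration if $\delta$ is fixed and $n$ is large. We show that $n^2\exp(-(\log n)^\gamma)$ triples are enough, for an absolute constant $\gamma>0$. This follows from a structure theorem with polynomial bounds, valid at every density. Out of $n^2/K$ triples, at least $n^2/K^{O(1)}$ lie on a cubic or satisfy $a+b+c=0$ in suitable homogeneous coordinates. One of the three sets may be arbitrary, and the other two only need spanning paths with small crossing number.
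\end{abstract}

\section{Introduction}

This paper is about planar pointsets with many collinear triples, where ``many'' may be much less than quadratic. In Theorem \ref{ttt} we show that $n^2\exp(-(\log n)^\gamma)$ collinear triples between three mutually avoiding $n$-element sets contain a tic-tac-toe. The reason is a structural result, Theorem \ref{structure}: among any $n^2/K$ such triples there are $n^2/K^{O(1)}$ which lie on a cubic or come from the addition of vectors in $\R^3$. Here $K$ can be as large as a small power of $n$. In both theorems one of the sets can be arbitrary, and the condition on the other two is much weaker than avoidance.

Green and Tao \cite{GT} showed that a set with very few ordinary lines is close to a cubic curve. Elekes conjectured that a set of $n$ points with quadratically many triple lines still has ten points on a cubic (see \cite{ESz}). For points on algebraic curves of bounded degree, Elekes and Szab\'o \cite{ESz} showed that the curves themselves must form a cubic. We will use the following form of their result.

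\begin{theorem}[Raz, Sharir and de Zeeuw {\cite[Theorem 6.1]{RSZ}}]\label{RSZ}
Let $\Gamma_1,\Gamma_2,\Gamma_3\subset\CC^2$ be irreducible curves of degree at most $d$, no two of which are the same line, and let $S_i\subset\Gamma_i$ have at most $n$ points. Unless $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a cubic, $S_1\times S_2\times S_3$ contains $O_d(n^{11/6})$ triples of distinct collinear points.
\end{theorem}

A \emph{tic-tac-toe} consists of six triples on nine points, arranged as the rows and columns of a $3\times3$ board. If the triples lie on six different lines, then the nine points lie on a pencil of cubics, so together with any tenth point they lie on a cubic. Gishboliner and Shapira \cite{GS} constructed dense linear triple systems with no tic-tac-toe, so some geometry is needed to find one. Three sets are \emph{mutually avoiding} if no line through two points of one set meets the convex hull of another.

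\begin{theorem}[Solymosi \cite{So}]\label{Sol}
For every $\delta>0$ there is an $n_0(\delta)$ with the following property. If $A,B,C$ are mutually avoiding sets of $n\geq n_0(\delta)$ points, then any $\delta n^2$ collinear triples in $A\times B\times C$ contain a tic-tac-toe.
\end{theorem}

The proof applies the Ruzsa--Szemer\'edi theorem \cite{RSz} twice, and $n_0$ inherits a tower-type bound from it. A recent preprint \cite{Pre} finds triangular grids and cubics in pointsets with no avoidance condition. It concerns quadratically many triples, and it works by passing to a local limit. Our results go in the other direction. We keep a geometric hypothesis, and we allow the density to tend to zero quickly. We do not know how to remove this hypothesis while keeping the bounds.

From \cite{So} we take the idea of cutting two of the sets into short blocks and selecting a random tuple from each block. The new steps are a classification of families of sextuples in perspective (Lemma \ref{persp}) and the passage from this local information to a global structure. In the second step we follow Elekes \cite{El} and work in a group of affine maps. In Section \ref{table} we transfer the problem to the addition table of the integers, where the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} applies. There we also show that, for the configuration of nine triples on twelve points produced both by our proof and by Solymosi's, our bound is best possible apart from the value of $\gamma$.

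\section{Sparse systems of collinear triples}

Let $A,B,C\subset\R^2$ be disjoint sets of at most $n$ points each, called the \emph{classes}. A \emph{system} is a set $T$ of collinear triples $(a,b,c)\in A\times B\times C$, no two of which lie on the same line. We call these lines the lines of $T$. A system need not contain all collinear triples. Any two points of a triple determine it, so $|T|\le n^2$.

\begin{definition}
A class is \emph{$s$-thin} if its points can be joined, in some order, by a polygonal path such that every line of $T$ meets at most $s$ edges of the path.
\end{definition}

A class in strictly convex position is $4$-thin, and so is a class on a line which is not a line of $T$. If no line determined by $A$ meets the convex hull of $B$, then all points of $B$ see $A$ in the same radial order, and this order shows that $A$ is $4$-thin. In particular, any set of collinear triples between three mutually avoiding sets is a system with three $4$-thin classes.

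\begin{theorem}\label{ttt}
There is an absolute constant $\gamma>0$ such that the following holds for all large $n$, with $K=\exp((\log n)^\gamma)$. If a system has at least $n^2/K$ triples and two of its classes are $K$-thin, then it contains a tic-tac-toe. In particular, Theorem \ref{Sol} holds with $n_0(\delta)=\exp\big((\log(3/\delta))^{O(1)}\big)$.
\end{theorem}

For a point $p$ of the plane let $\hat p=(p,1)$. A vector \emph{represents} $p$ if it is a nonzero multiple of $\hat p$.

\begin{definition}
A system is \emph{cubic} if the points of its triples lie on a (possibly reducible) cubic curve. It is \emph{additive} if each point $p$ can be represented by a vector $\tilde p\in\R^3$ so that $\tilde a+\tilde b+\tilde c=0$ for every triple $(a,b,c)$.
\end{definition}

\begin{theorem}\label{structure}
There is an absolute constant $D$ such that the following holds for all $n$ and all $K\geq2$. If a system has at least $n^2/K$ triples and two of its classes are $K$-thin, then it has a cubic or additive subsystem with at least $n^2/K^D$ triples.
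\end{theorem}

The additive case is needed even for mutually avoiding sets. Take $A=\{(\varepsilon i,\,i+\sqrt2 j):1\le i,j\le k\}$, $C=A+(2,0)$ and $B=(A+C)/2$. For small $\varepsilon>0$ the lines determined by each class are almost vertical, so the classes are mutually avoiding. They have at most $4k^2$ points each and span $k^4$ triples, but a cubic contains only $O(k)$ of their points.

\subsection{Proof of Theorem \ref{structure}}

All implied constants are absolute. We are free to replace $K$ by a bounded power of itself, so we assume that $K$ is a sufficiently large integer. We also assume that $n$ exceeds a sufficiently large bounded power of $K$. Otherwise a single triple, which is an additive system, proves the theorem. A subsystem is \emph{large} if it has at least $n^2/K^{O(1)}$ triples. Thin classes remain thin in a subsystem. The main step is the following lemma.

\begin{lemma}\label{step}
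If $|T|\geq n^2/K$ and $A$ and $C$ are $K$-thin, then $T$ has a large subsystem which is additive, or whose points in $B$ lie on a curve of degree $O(1)$.
\end{lemma}

Let us deduce the theorem from it. Suppose that there is no large additive subsystem. By the lemma, we may assume that $B$ lies on a curve of degree $O(1)$. Such a curve is a union of $O(1)$ points, lines and strictly convex arcs. Keeping the most popular piece, and deleting at most one triple, we make $B$ a $4$-thin class. Now we apply the lemma to the thin classes $A,B$, and then to the thin classes $B,C$. After passing to components, we have a large subsystem in which each class lies on an irreducible curve of degree $O(1)$. No two of these curves are the same line, since a line carries at most one triple. By Theorem \ref{RSZ} their union is a cubic.

In the rest of this section we prove Lemma \ref{step}.

\subsubsection{Finding many branches}

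Cut the paths of $A$ and $C$ into \emph{blocks} of $M$ consecutive points, the last block of each path being possibly shorter. A line \emph{meets} a block if it meets the subpath spanned by the block. Each line of $T$ meets at most $K+1\le 2K$ blocks of each class. An \emph{$m$-branch} is a set of $m$ triples with a common point $b\in B$, its \emph{centre}, whose points in $A$ lie in one block and whose points in $C$ lie in one block. Two branches are disjoint if they share no triple.

\begin{lemma}\label{branches}
If $M=16K^2m\le n$, then there are at least $n^2/(2Km)$ disjoint $m$-branches.
\end{lemma}

\begin{proof}
Fix $b$ and order the lines of $T$ through $b$ cyclically. Those meeting a given block form a cyclic interval. (If the interval is the whole cycle, call any of its lines the first one.) If a triple through $b$ uses two blocks, then their intervals intersect, so one of them contains the first line of the other. Each class has at most $2n/M$ blocks, so the triples through $b$ use at most $8Kn/M$ pairs of blocks. For each $b$ and each pair of blocks, group the triples into $m$-branches, leaving out fewer than $m$. Altogether at most $8Kmn^2/M=n^2/(2K)$ triples are left out.
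\end{proof}

\subsubsection{Finding two algebraic families}

Two sextuples $x=(a_1,\ldots,a_6)$ and $y=(c_1,\ldots,c_6)$ in $(\CC^2)^6$ are \emph{perspective} if the six vectors $\hat a_l\times\hat c_l$ span a space of dimension at most two. A perspective pair is \emph{proper} if these vectors define six different lines $a_lc_l$, and their common point $b(x,y)$ is finite and differs from all the $a_l$ and $c_l$. Among perspective pairs this is a Zariski open condition. We prove the next lemma in Section \ref{algebra}.

\begin{lemma}\label{persp}
Let $X,Y\subset(\CC^2)^6$ be irreducible varieties such that every pair in $X\times Y$ is perspective. Suppose that at some proper pair of smooth points both partial differentials $d_xb$ and $d_yb$ have rank two. Then there are indices $i\neq j$ and a point of the projective plane which is collinear with $a_i,a_j$ for every $x\in X$, and with $c_i,c_j$ for every $y\in Y$.
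\end{lemma}

It has the following consequence for finite sets, which we will use twice.

\begin{lemma}\label{round}
Suppose that we are given at least $n^2/M$ disjoint $6$-branches, for blocks of size $M$. Then there is a subsystem $T'$ with at least $n^2/M^{O(1)}$ triples for which one of the following holds.
\begin{enumerate}
\item Its points in $B$ lie on a curve of degree $O(1)$.
\item There are a vector $o\in\R^3$ and representatives $a^*,c^*$ of the points of $A$ and $C$ with this property. For every $(a,b,c)\in T'$ the vector $a^*-c^*$ represents $b$, and $a^*+o$, $c^*+o$ represent the points $a',c'$ of another triple $(a',b,c')$, with both triples in one of the given branches.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the triples of each branch. In every block with at least six points choose an ordered sextuple of distinct points at random. Both sextuples of a given branch are chosen with probability at least $M^{-12}$. So for some choice we get a bipartite graph $G$, with at most $n$ pairwise disjoint sextuples on each side, whose edges are at least $n^2/M^{13}$ of the branches. Every edge is a proper perspective pair.

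For a sextuple $x$, let $P_x$ be the span of the $3\times3$ minors of the matrix with rows $\hat a_l\times\hat c_l$, viewed as polynomials in $y$. They have degree at most three. We maintain a space $Q$ of such polynomials which vanish at every vertex $y$ of $G$, starting with $Q=0$. If at least half of the edges $(x,y)$ have $P_x\subset Q$, we keep these edges and stop. Otherwise let $G'$ consist of the other edges. By Cauchy--Schwarz, there is an $x$ whose neighbours in $G'$ are incident to at least $|G'|^2/n^2$ edges of $G'$. We replace $G$ by these edges and $Q$ by $Q+P_x$. The dimension of $Q$ grows, so we stop after $O(1)$ steps.

Every point of $\{x:P_x\subset Q\}$ is perspective with every common zero of $Q$. Both sets are defined by equations of degree at most three, so they have $O(1)$ irreducible components, each of degree $O(1)$. We keep the most popular pair of components $X,Y$. Now $G\subset X\times Y$ and $|G|\geq n^2/M^{O(1)}$.

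Suppose that $d_yb$ has rank at most one at all proper pairs of smooth points. By continuity the same holds when only $y$ is smooth. So for each $x$ the points $b(x,y)$ lie on a curve, which has degree $O(1)$ because $Y$ and the rational map $b$ do. Let $u(b)$ be the number of edges with centre $b$. These edges have different vertices $x$, so
\[
\sum_{x}\ \sum_{y:\,(x,y)\in G}u(b(x,y))=\sum_{b\in B}u(b)^2\geq |G|^2/n .
\]
Hence one of the curves contains the centres of at least $|G|^2/n^2$ edges, and we are in the first case. The same argument works for $d_xb$.

Otherwise, as $X\times Y$ is irreducible, the two ranks equal two at the same pair, and Lemma \ref{persp} applies. For any edge, the point it provides is the intersection of the distinct real lines $a_ia_j$ and $c_ic_j$, so it has a real coordinate vector $o$. Given an edge, write $\hat b=\alpha_l\hat a_l-\beta_l\hat c_l$, where $\alpha_l,\beta_l\neq0$. Then
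\[
\alpha_j\hat a_j-\alpha_i\hat a_i=\beta_j\hat c_j-\beta_i\hat c_i=\tau o
\]
for some $\tau\ne0$. Put $a_i^*=\alpha_i\hat a_i/\tau$ and $c_i^*=\beta_i\hat c_i/\tau$. There is only one way to write $o$ as a combination of $\hat a_i$ and $\hat a_j$, so $a_i^*$ depends only on $x$, and $x$ is determined by $a_i$. Similarly $c_i^*$ depends only on $c_i$. The triples $(a_i,b,c_i)$ give the second case.
\end{proof}

Apply Lemma \ref{branches} with $m=6$, and then Lemma \ref{round}. In the first case Lemma \ref{step} is proved. In the second case we pass to $T'$, delete the points of $A$ which lie in fewer than $|T'|/(2n)$ triples, and replace $K$ by a bounded power. So from now on we assume the following.
\begin{itemize}
\item $|T|\geq n^2/K$, and every point of $A$ lies in no triple or in at least $n/K$ triples.
\item The points of $A$ and $C$ have representatives $\tilde a,\tilde c$ such that $\tilde a-\tilde c$ represents $b$ for every $(a,b,c)\in T$.
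\end{itemize}
This is not yet an additive system, since the vector $\tilde a-\tilde c$ may vary among the triples through $b$.

\subsubsection{Using the branches again}

Set $m=K^{200}$ and $M=16K^2m$. By Lemma \ref{branches} there are $F$ disjoint $m$-branches, where $n^2/(2Km)\le F\le n^2/m$. By a \emph{homothety} we mean a map $z\mapsto\rho z+h$ of $\R^3$ with $\rho\neq0$. If $t=(a,b,c)$ and $t'=(a',b,c')$ are in one branch, then $\tilde a-\tilde c$ and $\tilde a'-\tilde c'$ are parallel. So there is a unique homothety $g_{tt'}$ taking $\tilde a$ to $\tilde a'$ and $\tilde c$ to $\tilde c'$. Clearly $g_{t't''}g_{tt'}=g_{tt''}$.

Let the \emph{weight} $w(g)$ be the number of ordered pairs $t\neq t'$ in a common branch with $g_{tt'}=g$. Then $w(g^{-1})=w(g)$, and the total weight $\Pi=Fm(m-1)$ lies between $n^2m/(4K)$ and $n^2m$. Put
\[
\cG=\{g: w(g)\geq n^2/(10^8K^6)\},\qquad\text{so that}\qquad |\cG|\le10^8K^6m .
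\]

\begin{claim}\label{popular}
Either Lemma \ref{step} holds for $T$, or $\cG$ has total weight at least $\Pi/60$.
\end{claim}

\begin{proof}
Let $\cG_0=\{g:w(g)\geq n^2/M^E\}$, where $E$ is a large constant. Suppose first that $\cG_0$ has total weight less than $\Pi/30$. Choose six triples at random from each branch. The expected number of unordered pairs of them whose homotheties are in $\cG_0$ is less than $F/2$. So there are at least $F/2\geq n^2/M$ disjoint $6$-branches with no such pair. Apply Lemma \ref{round} to these. In its first case we are done.

In the second case, for $(a,b,c)\in T'$ write $\tilde a=\sigma a^*$ and $\tilde a'=\tau(a^*+o)$. The vectors $\tilde a-\tilde c$, $\tilde a'-\tilde c'$ and $a^*-c^*$ all represent $b$, so we also have $\tilde c=\sigma c^*$ and $\tilde c'=\tau(c^*+o)$. Thus the pair $(\sigma,\tau)$ is determined by $a$, and it is also determined by $c$. By Cauchy--Schwarz, one value occurs for at least $|T'|^2/n^2$ triples. All of these give the same homothety $z\mapsto(\tau/\sigma)z+\tau o$. If $E$ is large enough then this map is in $\cG_0$, contrary to the choice of the $6$-branches.

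So we may assume that $\cG_0$ has total weight at least $\Pi/30$. Let $k_A(g)$ be the number of ordered pairs $a,a'$ in a common block with $g(\tilde a)=\tilde a'$, and define $k_C(g)$ in the same way. Then $w(g)\le k_A(g)k_C(g)$. Two different homotheties agree at no more than one point, and $|\cG_0|\le M^{E+1}$. Therefore
\[
\sum_{g\in\cG_0}k_A(g)\le nM+|\cG_0|^2\le 2nM ,
\]
and the same holds for $k_C$. Hence $\sum_{g\in\cG_0}\sqrt{w(g)}\le2nM$. It follows that $\cG_0\setminus\cG$ has total weight at most $2nM\cdot n/(10^4K^3)\le\Pi/60$.
\end{proof}

We assume the second alternative of the claim. To find a large commutative part of $\cG$ we use an energy bound.

\begin{theorem}[Petridis, Roche-Newton, Rudnev and Warren {\cite[Theorem 2.1]{PRRW}}]\label{energy}
Let $S$ be a finite set of maps $z\mapsto\rho z+h$ of $\R$ with $\rho\ne0$, and suppose that at most $\mu$ of the points $(\rho,h)$ are collinear. Then $g_1^{-1}g_2=g_3^{-1}g_4$ has $O(\mu^{1/2}|S|^{5/2}+\mu|S|^2)$ solutions in $S$.
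\end{theorem}

Join two triples of a branch if their homothety is in $\cG$. We get $F$ graphs on $m$ vertices with overall average degree at least $(m-1)/60$, so they contain $\Omega(Fm^4)$ closed walks $t_1t_2t_3t_4$. Each walk gives a relation $g_{t_3t_2}^{-1}g_{t_1t_2}=g_{t_3t_4}^{-1}g_{t_1t_4}$, and the walk is determined by $t_1$ and these four maps. So $g_1^{-1}g_2=g_3^{-1}g_4$ has $\Omega(m^3)$ solutions in $\cG$.

For a generic linear form $\pi:\R^3\to\R$, the homomorphism $(\rho,h)\mapsto(\rho,\pi(h))$ is injective on $\cG$. Moreover, three elements of $\cG$ with different values of $\rho$ have collinear images only if they are collinear in $\R^4$. Theorem \ref{energy} now gives a set $\mathcal L\subset\cG$ of size $\Omega(m/K^{30})$ on which either $\rho$ is constant, or $h=q-\rho p$ for some fixed $p,q\in\R^3$. In the first case all maps in $\mathcal H=\mathcal L\mathcal L^{-1}$ are translations. In the second case they all fix $q$.

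There are $\Omega(n^2m/K^{36})$ pairs $t,t'$ with $g_{tt'}\in\mathcal L$. In each branch take a triple $t$ with the most such partners $t'$, and call the set of its partners the \emph{core} of the branch. The cores contain $\Omega(n^2/K^{36})$ triples in total, and
\[
g_{t't''}=g_{tt''}g_{tt'}^{-1}\in\mathcal H\qquad\text{for any $t',t''$ in the same core.}
\]
Discard the cores with fewer than $K^{160}$ triples. We lose at most $n^2/K^{40}$ triples, so the remaining cores contain at least $n^2/K^{37}$.

\subsubsection{When the homotheties have a common fixed point}

Suppose that all maps in $\mathcal H$ fix $q$, and keep only the triples in the remaining cores. Within a core the vectors $\tilde a-q$ are distinct and are multiples of one another by nonzero factors. So they are nonzero and define one point $a^\circ$ of the projective plane. Since the cores are large, $a^\circ$ takes at most $n/K^{160}$ values. Define $c^\circ$ from $\tilde c-q$ in the same way.

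If a triple has $a^\circ=c^\circ$, then $\tilde a$ and $\tilde c$ span the same plane as $q$ and $\tilde a-q$, so the line of the triple is determined by $a^\circ$. We delete these at most $n$ triples. Then we colour the points $a^\circ$ and $c^\circ$ red or blue at random, and keep the triples with $a^\circ$ red and $c^\circ$ blue. For some colouring $\Omega(n^2/K^{37})$ triples remain, and we consider only their points from now on.

Assign each triple to the line $a^\circ c^\circ$, which passes through $b$. For a line $L$, let $e_L$ be the number of triples assigned to it, let $r_L=|L\cap B|$, and let $x_L$ and $y_L$ be the numbers of points $a$ and $c$ with $a^\circ\in L$ and $c^\circ\in L$. Then
\[
e_L\le r_L\sqrt{x_Ly_L}\qquad\text{and}\qquad\sum_Lx_Ly_L\le n^2 .
\]
A triple can be specified by choosing $c$, then $a^\circ$, and then $b$ on the line $a^\circ c^\circ$. So the lines with $r_L<K^{80}$ receive at most $n^2/K^{80}$ triples. By the Szemer\'edi--Trotter theorem \cite{SzT}, for $r\geq2$ there are $O(n^2/r^3+n/r)$ lines with $r_L\geq r$. Summing dyadically over the lines with $K^{80}\le r_L\le n/K^{80}$, we get
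\[
\sum e_L\le n\Big(\sum r_L^2\Big)^{1/2}=O(n^2/K^{40}).
\]
Therefore most triples are assigned to the $O(K^{80})$ lines with $r_L>n/K^{80}$. One of these lines contains the points in $B$ of a large subsystem, as required.

\subsubsection{When the homotheties are translations}

Here we use all triples of $T$ again. Take $2K$ points of $A$ from a core. Each forms triples with at least $n/K$ points of $C$. By inclusion--exclusion, two of them, $a$ and $a'$, have at least $n/(2K^2)$ such points in common. There are at least $n^2/(K^{37}m)$ cores, a given pair $a,a'$ occurs in at most $n$ of them, and $\tilde a'-\tilde a$ takes at most $|\mathcal H|=K^{O(1)}$ values. So there are a vector $h\neq0$ and a large subsystem $T_1$ such that each $t=(a,b,c)\in T_1$ has a companion $(a',b',c)\in T$, where $a'$ is in the block of $a$ and $\tilde a'=\tilde a+h$.

Write $\tilde a-\tilde c=\beta\hat b$. Then $\beta\hat b+h$ represents $b'$. As $b'\neq b$, the vectors $\hat b$ and $h$ are independent. So $b'$ lies on the projective line $L_b$ which they span, and the pair $b,b'$ determines $\beta$. We will show that $b'$ is usually close to $b$ on this line.

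The lines through $c$ meeting the block of $a$ form a connected set which contains $ca$ and $ca'$. Hence one of the two closed double wedges bounded by $ca$ and $ca'$ consists of lines meeting this block. Call it $W_t$. Suppose that a line through $c$ lies in several wedges $W_t$ with apex $c$. Rotate it until it first coincides with a boundary line of one of them. It is then a line of $T$ which lies in all of them. It meets at most $2K$ blocks of $A$, so there are at most $2KM$ such wedges. This shows that
\[
\sum_{t\in T_1}|W_t\cap B|\le 2KMn^2 .
\]
Thus at least half of the triples in $T_1$ satisfy $|W_t\cap B|\le R$, for some $R=K^{O(1)}$. Keep only these.

The line $L_b$ does not pass through $c$, so $W_t$ cuts it in an arc with endpoints $b$ and $b'$. Therefore $b'$ is among the first $R$ points of $B$ on $L_b$ in one of the two directions from $b$. So for each $b$ the number $\beta$ takes at most $2R$ values. We keep the triples with the most popular value, and set $\tilde b=\beta\hat b$. Then $\tilde a-\tilde c=\tilde b$ on a large subsystem, which is additive after a change of signs. This proves Lemma \ref{step}. \qed

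\section{Families of sextuples in perspective}\label{algebra}

In this section we prove Lemma \ref{persp}. Choose small connected neighbourhoods $U\subset X$ and $V\subset Y$ of the given smooth points. We can assume that all pairs in $U\times V$ are proper and that $d_yb$ has rank two on them. We can also assume that $U$ is a union of complex surfaces $S$ on which $b(\cdot,y)$ has invertible differential for every $y\in V$.

We regard lines as linear forms on $\CC^3$, and tangent vectors of the plane as vectors in $\CC^3$ with last coordinate zero. Put $\lambda_{ij}(x)=\hat a_i\times\hat a_j$ and $\mu_{ij}(y)=\hat c_i\times\hat c_j$.

\subsection{The motion of the centre}

Fix a surface $S$ and a point $x\in S$. Let $W$ be the tangent plane of $S$ at $x$, with basis $w_1,w_2$. Let $a_l':W\to\CC^2$ be the differential of $a_l$, and let $f_y:W\to\CC^2$ be that of $b(\cdot,y)$. Write $\hat b=\alpha_l\hat a_l+(1-\alpha_l)\hat c_l$, where $\alpha_l\neq0,1$. Differentiating in $x$, we get
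\begin{equation}\label{first}
\ell\circ f_y=\alpha_l\,\ell\circ a_l'\qquad\text{for the line $\ell=a_lb$.}
\end{equation}

\begin{claim}
There is an injective linear map $v:W\to\CC^3$, independent of $y$, and there are numbers $\sigma(y)\ne0$ for $y\in V$, such that
\begin{equation}\label{second}
\ell\circ v=\sigma(y)\,\ell\circ f_y\qquad\text{for every line $\ell$ through $b(x,y)$.}
\end{equation}
\end{claim}

\begin{proof}
By \eqref{first}, the map $f_y^{-1}$ sends the direction of $\ell=a_lb$ to the kernel of $\ell\circ a_l'$. Three directions determine a projective map, so $f_y$ is determined by $b$ up to a scalar. Take a local section $y(b)$ of the map $y\mapsto b(x,y)$ over a small ball $Z\subset\CC^2$, and put $u_k(b)=f_{y(b)}(w_k)$. For the line $\ell$ through $b\in Z$ with direction $e$, let
\[
\Phi(b,\ell)=\frac{\ell(u_1(b))}{\ell(u_2(b))}=\frac{\det(u_1,e)}{\det(u_2,e)}\in\CC\cup\{\infty\}.
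\]
We begin with a standard argument from web geometry (see \cite{BB}). The derivative of $\Phi$ as $b$ moves along $\ell$ has numerator
\[
\det(\partial_eu_1,e)\det(u_2,e)-\det(\partial_eu_2,e)\det(u_1,e),
\]
which is a cubic form in $e$. By \eqref{first}, $\Phi$ is constant along the six lines $a_lb$. So the cubic form vanishes identically, and $\Phi$ depends only on $\ell$. It is a nonconstant M\"obius function on every pencil with centre in $Z$.

Take affine coordinates in the dual plane, with the origin at a line which meets $Z$ and where $\Phi$ is finite. Expand $\Phi=\Phi_0+\Phi_1+\Phi_2+\cdots$ into homogeneous parts. On an open set of lines through the origin $\Phi$ is a nonconstant M\"obius function. Hence $\Phi_1\neq0$, and $\Phi_1\Phi_{k+1}=\Phi_2\Phi_k$ for all $k\geq1$. The case $k=2$ shows that $\Phi_2=\theta\Phi_1$ for a linear form $\theta$, and then $\Phi=\Phi_0+\Phi_1/(1-\theta)$. In homogeneous coordinates this says that $\Phi(\ell)=\ell(v_1)/\ell(v_2)$ for two independent vectors $v_1,v_2\in\CC^3$.

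Define $v(w_k)=v_k$. We have shown that
\[
\ell(f_yw_1)\,\ell(v_2)=\ell(f_yw_2)\,\ell(v_1)
\]
for all $\ell$ through $b(x,y)$, whenever $b(x,y)\in Z$. By analytic continuation this holds for all $y\in V$. On the lines through $b$, the linear forms $\ell\mapsto\ell(f_yw_1)$ and $\ell\mapsto\ell(f_yw_2)$ are independent, so \eqref{second} follows. Finally $\sigma\neq0$, because $v_1$ and $v_2$ are not both multiples of $\hat b$.
\end{proof}

Combining \eqref{first} and \eqref{second}, we get
\begin{equation}\label{third}
\ell\circ v=\sigma\alpha_l\,\ell\circ a_l'\neq0\qquad\text{for $\ell=a_lb$.}
\end{equation}
As $y$ varies, this line runs through an open part of the pencil at $a_l$. Call the index $l$ \emph{bad} at $x$ if $\hat a_l\in v(W)$ but $a_l'(W)\not\subset v(W)$.

If $l$ is not bad, then $\sigma\alpha_l$ does not depend on $y$. There are two cases to check.
\begin{itemize}
\item If $\hat a_l\notin v(W)$, then $\ell\mapsto\ell\circ v$ is an isomorphism from the forms vanishing at $\hat a_l$ to the dual of $W$. By \eqref{third}, the linear map $\ell\mapsto\ell\circ a_l'$ is pointwise proportional to it on an open set, so it is a constant multiple of it.
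\item If $\hat a_l\in v(W)$ and $a_l'(W)\subset v(W)$, then $\ell$ is injective on the one-dimensional space $v(W)/\langle\hat a_l\rangle$. So \eqref{third} says that $v=\sigma\alpha_la_l'$ modulo $\hat a_l$, which determines $\sigma\alpha_l$.
\end{itemize}
So if neither $i$ nor $j$ is bad, then $\alpha_i/\alpha_j$ does not depend on $y$. The vector
\[
\alpha_i\hat a_i-\alpha_j\hat a_j=(1-\alpha_j)\hat c_j-(1-\alpha_i)\hat c_i
\]
then gives a fixed point of the line $a_ia_j$ which lies on all the lines $c_ic_j$. As $V$ is Zariski dense in $Y$, we conclude that
\begin{equation}\label{concurrent}
\det\big(\lambda_{ij}(x),\mu_{ij}(y),\mu_{ij}(y')\big)=0\qquad\text{for all }y,y'\in Y .
\end{equation}

\subsection{Few indices are bad}

\begin{claim}
The points of $S$ at which three given indices are bad form a nowhere dense subset of $S$.
\end{claim}

\begin{proof}
Suppose that $1,2,3$ are bad on a dense subset of an open set $S'\subset S$. Then $a_1,a_2,a_3$ lie on the line $\lambda=\lambda_{12}(x)$ throughout $S'$. Let $\lambda'$ be the differential of $\lambda$.

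Consider a point where the three indices are bad, so that $v(W)$ is the kernel of $\lambda$. For $l=1,2,3$ take $z_l\in W$ with $v(z_l)=\hat a_l$. These vectors are pairwise independent. By \eqref{third}, $a_l'(z_l)$ is a multiple of $\hat a_l$, so it is zero. Differentiating $\lambda(\hat a_l)=0$ gives
\[
\lambda'(w)(\hat a_l)=-\lambda(a_l'(w)).
\]
Since $l$ is bad, the right side is a nonzero form in $w$, and its kernel is spanned by $z_l$. This has two consequences. First, $\lambda'(w)$ is not a multiple of $\lambda$ for $w\neq0$, so the map from $S$ to the dual plane given by $\lambda$ is locally invertible. Second, the quadratic form $w\mapsto\lambda'(w)(v(w))$ vanishes at $z_1,z_2,z_3$, and therefore everywhere. So $v(w)$ is proportional to $\lambda\times\lambda'(w)$, and \eqref{second} gives
\[
\det\big(\hat b,\,f_y(w),\,\lambda\times\lambda'(w)\big)=0 .
\]
By continuity this holds throughout $S'$.

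Now fix $y$. Near the point considered, $b$ is a locally invertible holomorphic function of the line $\lambda$. The last equation says that when $\lambda$ turns about a fixed point $p$, the point $b$ moves along a line through $p$. (Note that $b\neq p$, as $b$ is not on $\lambda$.) By the local form of the fundamental theorem of projective geometry, a local biholomorphism which takes lines to lines is projective. So $\lambda$ is proportional to $H\hat b$ for an invertible $3\times3$ matrix $H$. The pencil at $p$ goes to the line $\{z:p^{T}Hz=0\}$, and this line contains $p$. Thus $p^THp=0$ for an open set of vectors $p$, so $H$ is skew-symmetric. But a skew-symmetric matrix of odd order is singular.
\end{proof}

For a dense set of $x\in U$ there are therefore four indices such that \eqref{concurrent} holds for any two of them. This is an algebraic condition on $x$, and $X$ is irreducible. So one set $I$ of four indices works for all $x\in X$. By symmetry there is a set $J$ of four indices for which \eqref{concurrent} holds with the roles of $X$ and $Y$ exchanged.

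Choose distinct $i,j\in I\cap J$ and a proper pair $(x_0,y_0)$. The vectors $\lambda_{ij}(x_0)$ and $\mu_{ij}(y_0)$ are independent. By the two forms of \eqref{concurrent}, their span contains every $\mu_{ij}(y)$ and every $\lambda_{ij}(x)$. The point $\lambda_{ij}(x_0)\times\mu_{ij}(y_0)$ is the one we need. This proves Lemma \ref{persp}, and with it Theorem \ref{structure}. \qed

\section{From collinear triples to the addition table}\label{table}

The \emph{addition table} of order $N$ is the tripartite system of triples $(i,j,i+j)$ with $0\le i,j<N$. We identify its subsystems with sets of lattice points $(i,j)$. The points $(0,2i)$, $(2,2j)$ and $(1,i+j)$ realize the table by mutually avoiding sets. Together with Theorem \ref{structure}, the next lemma gives a converse with a polynomial loss. Its proof is the usual random modelling argument of additive combinatorics.

\begin{lemma}\label{model}
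A cubic or additive system $T$ with at least $12n$ triples has a subsystem of $\Omega(|T|)$ triples which is isomorphic to a part of the addition table of order $N=18n$.
\end{lemma}

\begin{proof}
Suppose first that $T$ is cubic. The cubic has no repeated component, since otherwise $T$ would have at most two triples. Delete the at most $3n+3$ triples which contain a singular point or lie on a line contained in the cubic. By the classical group law (see \cite{GT}), the smooth points can be labelled by elements of a group $\CC/\Lambda$, with $\Lambda$ discrete, so that the labels in each remaining triple sum to zero. The labelling is injective on each component. At the cost of a constant factor, we may assume that each class lies on one component. Lift the labels to $\CC$ so that their projections to the real span of $\Lambda$ lie in a fundamental cell of $\Lambda$. The sums then take at most nine values. We keep the most popular value, and subtract it from the labels of $C$.

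In both cases we now have labels in a real vector space. Applying a generic linear form, we get real labels $\xi$, injective on each class, with $\xi(a)+\xi(b)+\xi(c)=0$. Put $\phi(p)=\lfloor N\{\theta\xi(p)\}\rfloor$, where the braces denote the fractional part and $\theta$ is uniform in a sufficiently long interval. Two points of a class get the same value with probability at most $3/N$. Delete all points involved in such a coincidence. Each triple survives with probability at least $1-9n/N=1/2$. The sum $\phi(a)+\phi(b)+\phi(c)$ takes at most nine values, and we keep the triples with the most popular value $s$. The labels $\phi(a)$, $\phi(b)$ and $s-\phi(c)$ give the isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{ttt}}

A \emph{corner} with base $p$ and side $d\neq0$ is a set $\{p,\,p+(d,0),\,p+(0,d)\}$. The corners are exactly the $(6,3)$ configurations of the addition table, that is, its sets of three triples on six points. As in \cite{So}, we will find a $(6,3)$ configuration of $(6,3)$ configurations, but now we can use a much better bound.

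\begin{theorem}[Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}]\label{corners}
There is a constant $0<\kappa<1$ such that, for all large $N$, every subset of the $N\times N$ grid with density at least $\exp(-(\log N)^\kappa)$ contains a corner.
\end{theorem}

Take $\gamma=\kappa^2/2$. By Theorem \ref{structure} and Lemma \ref{model}, it is enough to find a tic-tac-toe in a set $S$ of at least $\eta N^2$ points of the $N\times N$ grid, where $\eta=K^{-D-1}$. Put $M=\lceil\exp((\log(8/\eta))^{1/\kappa})\rceil$, so that $\log M=O((\log N)^{\kappa/2})$.

Cover the grid by at most $4N^2/M^2$ disjoint $M\times M$ squares. In at least $\eta N^2/(2M^2)$ of them $S$ has density at least $\eta/8$, and each of these squares contains a corner. At least $\eta N^2/(16M^5)$ of these corners have the same side $d$, and bases congruent modulo $2M$. By Theorem \ref{corners} again, their bases contain a corner. Its side $e$ is a nonzero multiple of $2M$, so $0,d,e,d+e$ are distinct.

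After a translation, $S$ contains the nine points of
\[
\{(0,0),(d,0),(0,d)\}+\{(0,0),(e,0),(0,e)\}.
\]
They are nine triples on twelve points, the $(12,9)$ configuration of \cite{So}. Among them, $(d,0),(0,e),(e,d)$ are the rows of a tic-tac-toe, and $(0,d),(e,0),(d,e)$ are its columns. \qed

\subsection{How good is the bound?}

The construction of Ruzsa and Szemer\'edi \cite{RSz}, based on Behrend's sets \cite{Be}, gives $N^2\exp(-O(\sqrt{\log N}))$ triples of the addition table with no $(6,3)$ configuration. The table is realized by mutually avoiding sets. So for the $(12,9)$ configuration our bound has the right shape, and $\gamma$ cannot exceed $1/2$.

For the tic-tac-toe alone we have no matching construction. However, a bound $n^{2-\varepsilon}$ would have an arithmetic consequence, as F\"uhrer and Solymosi \cite{FS} observed for a related configuration. Given a set $R$ of integers, consider the triples $(i,j,i+j)$ with $i-j\in R$. The rows of a tic-tac-toe can be numbered as $(i_k,j_k)$, with $k$ taken modulo $3$, so that its columns are $(i_k,j_{k+1})$ and $i_k+j_{k+1}=i_{k+2}+j_{k+2}$. These equations imply
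\[
3(i_0-j_1)+(i_2-j_2)=2(i_0-j_0)+2(i_1-j_1)
\]
and $(i_0-j_1)-(i_2-j_2)=2(j_2-j_1)\neq0$. So a power saving in Theorem \ref{ttt} would give a power saving for sets of integers with no nonconstant solution of Ruzsa's equation $3x+y=2z+2w$. No such bound is known \cite{Ru,HS}.

\section{Open problems}

\begin{enumerate}
\item Does Theorem \ref{structure} hold for arbitrary classes? It is useful for $s$-thin classes when $s$ is at most a small power of $n$. For an arbitrary set with no three collinear points, the spanning paths of Chazelle and Welzl \cite{CW} give only $s=O(\sqrt n)$. A positive answer would extend Theorem \ref{ttt} to all pointsets.
\item Does the theorem hold if only one class is thin?
\item Do $n^{2-\varepsilon}$ triples between mutually avoiding sets always contain a tic-tac-toe, for some $\varepsilon>0$? By Theorem \ref{structure} and Lemma \ref{model}, this is equivalent to the same question for the addition table.
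\item Our constant $D$ is very large, mainly because of the iteration in Lemma \ref{round}. What is its best value?
\end{enumerate}

\end{document}
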